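\documentclass[11pt]{article}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\N}{\mathrm{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}

\title{The classification of exceptional partially scattered polynomials and of exceptional MRD codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bartoli, Zini and Zullo studied the exceptional L-$q^t$-partially scattered polynomials over $\F_{q^n}$ and classified those of index at most $1$. We classify them for every index $\ell$, every $q$ and every $t$. After normalization they are monomials or binomials $x^{q^{2\ell}}+\delta x$, subject to explicit arithmetic conditions. For $t<n$, the same list is complete over the single field $\F_{q^n}$ as soon as $n\geq4\max\{k,\ell\}$, where $k$ is the $q$-degree. The case $t=1$ completes the classification of exceptional scattered polynomials, which was open in even degree. More generally, we prove that every exceptional $\F_{q^n}$-linear maximum rank distance code of dimension at least $2$ is a generalized Gabidulin or twisted Gabidulin code, up to composition with a linearized permutation. The proofs rest on the action of wild inertia groups on root spaces and do not use the classification of finite simple groups.
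\end{abstract}

\section{Introduction}

Fix a prime power $q$ and a positive integer $n$, and write $F=\F_{q^n}$ and $F_m=\F_{q^{nm}}$. Let $f(x)=\sum_{i=0}^k a_ix^{q^i}\in F[x]$ have $q$-degree $k$, let $\ell\geq0$, and let $t$ divide $n$. Following \cite{LZ,BZZ}, we call $f$ \emph{L-$q^t$-partially scattered of index $\ell$} over $F$ if
\begin{equation}\label{eq:L}
\frac{f(y)}{y^{q^\ell}}=\frac{f(z)}{z^{q^\ell}}\ \Longrightarrow\ \frac yz\in\F_{q^t}\qquad(y,z\in F^*).
\end{equation}
We call it \emph{R-$q^t$-partially scattered of index $\ell$} if the equality in \eqref{eq:L} never holds with $y/z\in\F_{q^t}\setminus\fq$. For $t=1$, Condition \eqref{eq:L} defines the \emph{scattered} polynomials of \cite{Sheekey,BZ}, which correspond to $2$-dimensional maximum rank distance (MRD) codes. Each of these properties is called \emph{exceptional} when it holds over $F_m$ for infinitely many $m$.

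By \cite[Remark 4.1]{BZZ} one may assume that $f$ is \emph{$\ell$-normalized}: $f$ is monic, $a_\ell=0$, and $a_0\neq0$ if $\ell>0$. Put $d=\max\{k,\ell\}$. The known exceptional scattered polynomials are the monomials of pseudoregulus type and the Lunardon--Polverino (LP) binomials \cite{LP,Sheekey}.

Whether there are others has been studied since \cite{BZ}. Indices $0$, $1$ and $2$ were settled with algebraic curves in \cite{BZ,BM}. Ferraguti and Micheli \cite{FM} introduced a Galois-theoretic method and treated prime $d$. The strongest result we know of is due to Bartoli, Giulietti and Zini \cite{BGZ}; see also \cite{GZ}. Using Hering's classification of transitive linear groups, they settle odd $d$. For even $d$ they leave open the Galois groups with a normal subgroup $\SL(2,q^{d/2})$, those of type $G_2$, and nine sporadic values of $q^d$.

For the L-$q^t$-partially scattered property, Bartoli, Zini and Zullo \cite[Section 4]{BZZ} treat the indices $0$ and $1$, and prime $d$ with $q$ odd. Under restrictions on the shape of a non-monomial $f$, they also prove that $n\leq\max\{4d,d+t\}$. Exceptional MRD codes of higher dimension were studied in \cite{BZ2} for codes spanned by monomials, and in \cite{BZZ2}, where partial classifications are obtained for codes containing a monomial.

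This paper solves these classification problems.
\begin{itemize}
\item Theorem \ref{th:L} lists all L-$q^t$-partially scattered polynomials with $t<n$ and $n\geq4d$, with no restriction on the index, the shape or $q$. Corollary \ref{cor:excL} lists all the exceptional ones.
\item Corollary \ref{cor:scatt} shows that the two known families contain every normalized exceptional scattered polynomial.
\item Theorem \ref{th:MRD} classifies the exceptional $F$-linear MRD codes of every dimension $r\geq2$, whether or not they contain a monomial.
\end{itemize}
We also observe that every R-$q^t$-partially scattered polynomial is exceptional (Proposition \ref{prop:R}).

We work in the Galois-theoretic setting of \cite{FM}. Orbit lengths of inertia groups were already used in \cite{FM,BGZ}. The additional fact exploited here is that a wild inertia group fixes a subspace of the root space pointwise and is transitive on each of its nontrivial cosets. Combining the conjugates of this group produces an absolutely irreducible component, defined over $F$, of the relevant curve, without identifying the Galois group. Steps 1 and 4 in the proof of Theorem \ref{th:pencil} parallel arguments of Perin and of Cameron and Kantor for antiflag transitive groups; see \cite[Lemmas 5.1 and 5.3]{CK}.

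Section \ref{sec:prel} fixes the tools, and Section \ref{sec:first} deals with monomials and LP binomials. Section \ref{sec:pencil} contains the central result, on pencils of linearized polynomials. It is applied to partially scattered polynomials in Section \ref{sec:L} and to MRD codes in Section \ref{sec:MRD}.

\section{Preliminaries}\label{sec:prel}

Let $p$ be the characteristic and $K$ an algebraic closure of $F$. For a vector space $E$ we write $E^*=E\setminus\{0\}$. A \emph{$Q$-polynomial} is an $\F_Q$-linearized polynomial. Polynomials are never reduced modulo $x^{q^n}-x$.

Recall that a separable polynomial is a $Q$-polynomial exactly when its roots form an $\F_Q$-space. If $u_1,\ldots,u_r$ is an $\F_Q$-basis of the roots of a separable polynomial $\sum_{i=0}^r\lambda_ix^{Q^i}$ of degree $Q^r$, then the Moore determinant $\Delta=\det(u_i^{Q^{j-1}})$ satisfies
\begin{equation}\label{eq:moore}
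\Delta^{Q-1}=(-1)^r\lambda_0/\lambda_r.
\end{equation}

An $F$-space of $q$-polynomials over $F$ is \emph{reduced} if the greatest common divisor of its elements is $x$. By the Euclidean algorithm for composition, every nonzero such space has the form $\cC_0\circ\pi$, with $\cC_0$ reduced and $\pi\in F[x]$ a $q$-polynomial. See \cite[Chapter 1]{Goss} for these facts. For $Q=q^b$ with $b\geq1$, $r\geq2$ and $\delta\in F^*$, the spaces
\[
\cG_{r,Q}=\langle x,x^Q,\ldots,x^{Q^{r-1}}\rangle_F,\qquad
\cH_{r,Q}(\delta)=\langle x^Q,\ldots,x^{Q^{r-1}},x^{Q^r}+\delta x\rangle_F
\]
are reduced of dimension $r$.

A \emph{pencil} is a reduced space $\langle f,g\rangle_F$ of dimension $2$, and its \emph{degree} is $\max\{\deg f,\deg g\}$. It determines the rational function $h=f/g$ up to a M\"obius transformation over $F$. It also determines the curve $h(X)=h(Y)$, that is,
\begin{equation}\label{eq:curve}
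\frac{f(X)g(Y)-f(Y)g(X)}{XY}=0,
\end{equation}
which has no horizontal or vertical component. We call the pencil \emph{obstructed} if \eqref{eq:curve} has an absolutely irreducible component defined over $F$ which is not a line through the origin. If $f$ is $\ell$-normalized, then $\langle f,x^{q^\ell}\rangle_F$ is a pencil of degree $q^d$.

Let $\cC$ be reduced with basis $f_1,\ldots,f_r$, where $r\geq2$. Take indeterminates $\mathbf s=(s_2,\ldots,s_r)$, and let $V$ be the root space of the separable polynomial
\[
L=f_1+s_2f_2+\cdots+s_rf_r.
\]
Put $M=K(\mathbf s,V)$. The geometric and arithmetic Galois groups
\[
G=\mathrm{Gal}(M/K(\mathbf s))\ \trianglelefteq\ A=\mathrm{Gal}(M/F(\mathbf s))
\]
act $\fq$-linearly on $V$, and $G$ acts faithfully. Since $\cC$ is reduced, $L/x$ is irreducible over $K(\mathbf s)$ and has no root in $K$. So $G$ is transitive on $V^*$, and the elements of $V^*$ are transcendental over $F$. The next lemma is the usual link between Galois groups and exceptionality; compare \cite{FGS,FM}.

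\begin{lemma}\label{lem:orbit}
Let $\Omega$ be an $A$-invariant $G$-orbit on $V^j$, and let $\mathbf u\in\Omega$. Then $(\mathbf s,\mathbf u)$ is a generic point of an absolutely irreducible variety over $F$. If the entries of $\mathbf u$ are $\fq$-independent, then for all large $m$ some nonzero element of $\cC\otimes_FF_m$ has $j$ roots in $F_m$ that are $\fq$-independent.
\end{lemma}

\begin{proof}
Both $[F(\mathbf s,\mathbf u):F(\mathbf s)]$ and $[K(\mathbf s,\mathbf u):K(\mathbf s)]$ equal $|\Omega|$. Hence $F$ is algebraically closed in $F(\mathbf s,\mathbf u)$, which is the first claim. For the second, the Lang--Weil estimate \cite{LW} gives, for large $m$, an $F_m$-point of the variety at which the Moore determinant of $\mathbf u$ over $\fq$ does not vanish.
\end{proof}

\begin{lemma}\label{lem:luroth}
Let $u$ be transcendental over $F$, and let $F\subsetneq R\subseteq F(u)$ be a field with $F(u)/R$ separable. Suppose that the conjugates of $u$ over $R$ are the nonzero elements of an $\fq$-space $E$. Then $R=F(f_0(u)/g_0(u))$ for a pencil $\langle f_0,g_0\rangle_F$ of degree $|E|$.
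\end{lemma}

\begin{proof}
By L\"uroth's theorem, $R=F(z)$ with $z=\phi(u)/\psi(u)$ and $\phi,\psi\in F[X]$ coprime. Up to a factor in $R^*$, the minimal polynomial of $u$ over $R$ is $\phi(X)-z\psi(X)$. So $X\phi-zX\psi$ is a scalar multiple of the $q$-polynomial $\prod_{y\in E}(X-y)$. As $1$ and $z$ are independent over $F$, both $f_0=X\phi$ and $g_0=X\psi$ are $q$-polynomials.
\end{proof}

We shall quote two further results. The second is needed only for codes of dimension at least $3$, and its proof does not use the classification of finite simple groups.

\begin{theorem}[Baker's bound; see \cite{Beelen}]\label{th:baker}
In any characteristic, the genus of an absolutely irreducible plane curve is at most the number of interior lattice points of its Newton polygon.
\end{theorem}

\begin{theorem}[{\cite[Theorem I]{CK}}]\label{th:CK}
Let $e\geq3$, and let $H\leq\Gamma\mathrm L(e,Q)$ be $2$-transitive on the points of $\mathrm{PG}(e-1,Q)$. Then $H\geq\SL(e,Q)$, or $H$ is the alternating group $\mathrm{Alt}(7)$ inside $\SL(4,2)$.
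\end{theorem}

\section{First examples}\label{sec:first}

Part (i) below is essentially \cite[Proposition 3.1]{BZZ}, and part (ii) is the standard computation for LP binomials.

\begin{proposition}\label{prop:ex}
Let $t\mid n$, $Q=q^b$ with $b\geq1$, $w=\gcd(b,n)$ and $\delta\in F^*$.
\begin{itemize}
\item[(i)] The monomials $x^Q$ of index $0$ and $x$ of index $b$ are L-$q^t$-partially scattered over $F$ if and only if $w\mid t$.
\item[(ii)] If $\N_{q^n/q^w}(\delta)\neq1$, then $x^{Q^2}+\delta x$ is L-$q^t$-partially scattered of index $b$ over $F$ if and only if $w\mid t$. If $\N_{q^n/q^w}(\delta)=1$, then $\cH_{2,Q}(\delta)$ is obstructed.
\end{itemize}
\end{proposition}

\begin{proof}
In (i), the equality in \eqref{eq:L} says that $y/z\in\F_Q\cap F=\F_{q^w}$.

In (ii), put $f=x^{Q^2}+\delta x$ and $\Delta=X^QY-XY^Q$. Then
\[
f(X)Y^Q-f(Y)X^Q=\Delta(\Delta^{Q-1}-\delta).
\]
Since $\gcd(Q-1,q^n-1)=q^w-1$, the $(Q-1)$-th powers in $F^*$ are the elements of norm $1$ over $\F_{q^w}$. If $\delta$ is not such a power, the equality in \eqref{eq:L} again says that $y/z\in\F_{q^w}$. If $\delta=\gamma^{Q-1}$ with $\gamma\in F^*$, then $\Delta=\gamma$ is a component of \eqref{eq:curve}. Its projective closure is smooth of degree $Q+1$, so it is absolutely irreducible and is not a line.
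\end{proof}

\section{Pencils of linearized polynomials}\label{sec:pencil}

In this section $\langle f,g\rangle_F$ is a pencil, $h=f/g$, and $V,M,G,A$ refer to $L=f-sg$. Thus $V^*$ is the set of solutions of $h(x)=s$.

\begin{lemma}\label{lem:crit}
Suppose that a set $O_u\subseteq V^*$ with $|O_u|\geq2$ is given for each $u\in V^*$. Assume that $\sigma O_u=O_{\sigma u}$ for all $\sigma\in A$, and that $O_u$ lies in one orbit of the stabilizer $G_u$. Then the pencil is obstructed.
\end{lemma}

\begin{proof}
The set $\{(u,x):u\in V^*,\ x\in O_u\}$ is an $A$-invariant $G$-orbit. Since $s=h(u)$, Lemma \ref{lem:orbit} shows that such a pair $(u,x)$ is a generic point of an absolutely irreducible component of \eqref{eq:curve} defined over $F$. This component is not a line, because $[K(u,x):K(u)]=|O_u|\geq2$.
\end{proof}

The sets $O_u$ will mostly come from the following lemma.

\begin{lemma}\label{lem:sub}
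Let a group $H$ act on a finite vector space $Z$. Let $\cS$ be a set of at least two subspaces of $Z$, all of the same dimension. Suppose that $x+S$ lies in one $H$-orbit whenever $S\in\cS$ and $x\in Z\setminus S$. Then the set
\[
\Big(\sum_{S\in\cS}S\Big)\setminus\Big(\bigcap_{S\in\cS}S\Big)
\]
has at least two elements and lies in one $H$-orbit.
\end{lemma}

\begin{proof}
Write $\sim$ for lying in the same orbit. Let $S,T\in\cS$ be distinct, so that $S\setminus T$ and $T\setminus S$ are nonempty. For $x\in S\setminus T$ and $y\in T\setminus S$ we have $x\sim x+y\sim y$. Hence the symmetric difference of $S$ and $T$ lies in one orbit $O_{S,T}$.

If also $T'\in\cS\setminus\{S\}$, then $S\not\subseteq T\cup T'$, because a group is not the union of two proper subgroups. So $O_{S,T}=O_{S,T'}$. Therefore all these orbits are equal to a single orbit $O$, which contains $\bigcup\cS\setminus\bigcap\cS$.

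Now let $x=x_1+\cdots+x_j\notin\bigcap\cS$, with $x_i\in S_i\in\cS$. We show that $x\in O$ by induction on $j$. This is known if $x\in\bigcup\cS$, and in particular if $j=1$. Otherwise $x\notin S_j$, so $x\sim x-x_j$ and $x-x_j\notin\bigcap\cS$. The induction hypothesis applies to $x-x_j$.
\end{proof}

Let $\fp$ be a place of $M/K$ with valuation $v_\fp$, lying over the point $s=\xi$ of $\mathbb P^1(K)$. Let $I_\fp\leq G$ be its inertia group. Since the residue field is $K$, this is the full stabilizer of $\fp$ in $G$. It has a normal Sylow $p$-subgroup $P_\fp$, the wild inertia group \cite[Section 3.8]{Stich}. For $x\in V^*$, let $\bar x\in\mathbb P^1(K)$ be the residue of $x$ at $\fp$. Define the $I_\fp$-invariant subspaces
\[
W_\fp=\{x\in V:v_\fp(x)>0\}\ \subseteq\ U_\fp=\{x\in V:v_\fp(x)\geq0\}.
\]

\begin{lemma}\label{lem:inertia}
Write $W,U,I,P$ for $W_\fp,U_\fp,I_\fp,P_\fp$.
\begin{itemize}
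\item[(i)] The residues of the elements of $V^*$ form the fibre $h^{-1}(\xi)$. In particular, $W\neq0$ if and only if $\xi=h(0)$, and $U\neq V$ if and only if $\xi=h(\infty)$.
\item[(ii)] The $I$-orbits on $V^*$ are the nonempty sets among $W^*$, the cosets $x+W$ with $x\in U\setminus W$, and $V\setminus U$.
\item[(iii)] The group $P$ fixes $W$ pointwise. Moreover, $Px=x+W$ for $x\in U\setminus W$, and $Px=x+U$ for $x\in V\setminus U$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Homogenize $L/x$ and reduce its factorization into linear forms modulo $\fp$.

(ii) The listed sets are the fibres of $x\mapsto\bar x$, and $I$ preserves residues. Conversely, suppose that $\bar x=\bar y$, and take $\sigma\in G$ with $\sigma x=y$. The places $\fp$ and $\sigma^{-1}\fp$ lie over the same place of $K(x)$, so $\tau\fp=\sigma^{-1}\fp$ for some $\tau\in G_x$. Then $\sigma\tau\in I$ maps $x$ to $y$.

(iii) As $P$ is a normal Sylow subgroup of $I$, the length of a $P$-orbit is the $p$-part of the length of the $I$-orbit containing it. By (ii), these lengths are $1$ on $W$, $|W|$ on $U\setminus W$, and $|U|$ on $V\setminus U$. This gives the first two claims. For the same reason $P$ acts trivially on $V/U$, since $I$ is transitive on $(V/U)^*$. Hence $Px\subseteq x+U$ for $x\notin U$, and equality holds by counting.
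\end{proof}

\begin{lemma}\label{lem:block}
Suppose that the pencil is not obstructed. Let $E\neq0$ be a subspace of $V$ such that $\sigma E=E$ or $\sigma E\cap E=0$ for each $\sigma\in A$. Then $h=h_1\circ h_0$, where $h_1\in F(x)$ and $h_0$ is the function of an unobstructed pencil of degree $|E|$. At every place $\fp$, the residues of the elements of $E^*$ form a fibre of $h_0$.
\end{lemma}

\begin{proof}
Take $u\in E^*$. The setwise stabilizer $A_E$ contains $A_u$ and is transitive on $E^*$. So its fixed field $R$ satisfies $F(s)\subseteq R\subseteq F(u)$, and the conjugates of $u$ over $R$ form $E^*$. Lemma \ref{lem:luroth} gives $R=F(h_0(u))$, and $s\in R$ gives $h=h_1\circ h_0$. Every component of $h_0(X)=h_0(Y)$ is a component of $h(X)=h(Y)$, so the pencil of $h_0$ is not obstructed. Finally, $E^*$ is the set of solutions of $h_0(X)=h_0(u)$, so the last claim follows as in Lemma \ref{lem:inertia}(i).
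\end{proof}

\begin{theorem}\label{th:pencil}
A pencil which is not obstructed equals $\cG_{2,Q}$ or $\cH_{2,Q}(\delta)$, for some power $Q$ of $q$ and some $\delta\in F^*$.
\end{theorem}

\begin{proof}
We use induction on the degree $|V|$. We shall need the following property of the two families:
\begin{equation}\label{eq:fibres}
\text{the fibre of $h$ through $0$ is $\{0\}$ for $\cG_{2,Q}$, and $\{0,\infty\}$ for $\cH_{2,Q}(\delta)$.}
\end{equation}
The points $h(0)$ and $h(\infty)$ are $F$-rational. So the places of $M$ over either of them form an $A$-invariant $G$-orbit, and $W_{\sigma\fp}=\sigma W_\fp$ and $U_{\sigma\fp}=\sigma U_\fp$ for $\sigma\in A$. Consequently, all the sets $O_u$ defined below satisfy $\sigma O_u=O_{\sigma u}$.

Let $\cP$ be the set of places over $h(0)$. Fix one of them, and denote its subspaces and groups by $W,U,I,P$. Note that $W\neq0$.

\smallskip
\emph{Step 1: the case $W=V$.} Here $h^{-1}(h(0))=\{0\}$, so $h(\infty)\neq h(0)$. At a place $\fp$ over $h(\infty)$ we have $W_\fp=0$ and $U_\fp\neq V$. By Lemma \ref{lem:inertia}(ii), $I_\fp$ fixes $U_\fp$ pointwise and is transitive on $V\setminus U_\fp$.

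Suppose that $U_\fp\neq0$. Let $O_u$ be the union of the sets $V\setminus U_\fp$, taken over the places $\fp$ above $h(\infty)$ with $u\in U_\fp$. There is at least one such place, by transitivity. Each of these sets has at least two elements and lies in one $G_u$-orbit, and any two of them meet. By Lemma \ref{lem:crit} the pencil is obstructed, a contradiction.

So $U_\fp=0$, and $h$ is totally ramified at both $0$ and $\infty$. Thus $h$ is a M\"obius transform of $x^{|V|-1}$, and the pencil is $\cG_{2,|V|}$.

\smallskip
\emph{Step 2: a field of scalars.} From now on $W\neq V$. For $u\in V^*$ put
\[
\cP_u=\{\fp\in\cP:u\in W_\fp\},
\]
which is nonempty by transitivity. If $\fp\in\cP_u$, then Lemma \ref{lem:inertia}(iii) gives $P_\fp\leq G_u$ and $P_\fp x\supseteq x+W_\fp$ for all $x\notin W_\fp$. If the set $\{W_\fp:\fp\in\cP_u\}$ had at least two members, Lemmas \ref{lem:sub} and \ref{lem:crit} would show that the pencil is obstructed. So it has just one member, which we call $W_u$.

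It follows that distinct conjugates of $W$ meet trivially, and Lemma \ref{lem:block} applies to $E=W$. At the fixed place every element of $W^*$ has residue $0$, so the fibre of $h_0$ through $0$ is $\{0\}$. By induction and \eqref{eq:fibres}, the pencil of $h_0$ is $\cG_{2,Q}$ with $Q=|W|$. Hence $h\in F(x^{Q-1})$.

Therefore $V$ is an $\F_Q$-space, of dimension $e\geq2$ say, and $f$ and $g$ are $Q$-polynomials. The group $G$ acts $\F_Q$-linearly and $A$ acts semilinearly. All the spaces $W_\fp$ and $U_\fp$ are $\F_Q$-subspaces, and $W_u=\F_Qu$.

\smallskip
\emph{Step 3: the case $U\in\{W,V\}$.} Now $Px=x+W$ for all $x\notin W$. So $\sigma\mapsto\sigma-1$ identifies $P$ with an additive subgroup $B$ of $\mathrm{Hom}_{\F_Q}(V/W,W)$, and $\{\phi(x):\phi\in B\}=W$ for every nonzero $x\in V/W$.

Identify $W$ with $\F_Q$. Every nonzero $\F_p$-linear form on $\mathrm{Hom}_{\F_Q}(V/W,W)$ is $\phi\mapsto\mathrm{Tr}_{Q/p}(\phi(x))$ for some nonzero $x\in V/W$, and so it does not vanish on $B$. Hence $B$ is the whole group. Thus $G$ contains all transvections with centre $W$. By transitivity it contains all transvections, and so $G\geq\SL(e,Q)$.

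If $U=V$, then $I$ is transitive on $W^*$ and trivial on $V/W$. So $\det I=\F_Q^*$ and $G=\GL(e,Q)$. If $G=\GL(e,Q)$ or $e\geq3$, then Lemma \ref{lem:crit} applies to $O_u=V\setminus\F_Qu$, a contradiction.

Therefore $e=2$ and $U=W$, and so $h(0)=h(\infty)$. The pencil lies in $\langle x,x^Q,x^{Q^2}\rangle_F$. Its member corresponding to the value $h(0)=h(\infty)$ has no term in $x$ and no term in $x^{Q^2}$. So the pencil contains $x^Q$. Being reduced of degree $Q^2$, it equals $\cH_{2,Q}(\delta)$ for some $\delta\in F^*$.

\smallskip
\emph{Step 4: the case $W\subsetneq U\subsetneq V$ does not occur.} For $\fp\in\cP_u$, the group $P_\fp\leq G_u$ is transitive on each nontrivial coset of $U_\fp$. As in Step 2, the set $\{U_\fp:\fp\in\cP_u\}$ has just one member $U_u$. It depends only on the projective point $W_u$.

By Lemma \ref{lem:inertia}(ii), the ordered pairs of points $(W_u,W_x)$ with $x\notin U_u$ form one $G$-orbit. Their proportion among all ordered pairs of points is $(|V|-|U|)/(|V|-1)>1/2$. So this orbit meets its transpose, and hence equals it. In other words,
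\begin{equation}\label{eq:sym}
x\in U_u\iff u\in U_x\qquad(u,x\in V^*).
\end{equation}

Suppose first that $U_x=U_u$ whenever $x\in U_u^*$. Then Lemma \ref{lem:block} applies to $E=U$. The fibre of $h_0$ through $0$ contains a nonzero finite point, namely the residue of an element of $U\setminus W$. This contradicts the induction hypothesis and \eqref{eq:fibres}.

Hence the set
\[
\cS_u=\{U_u\cap U_x: x\in U_u^*,\ U_x\neq U_u\}
\]
is nonempty for some $u$, and so for all $u$. Take $x\in U_u^*$ with $U_x\neq U_u$, and take $\fp\in\cP_x$. We have $W_x\neq W_u$, so $u\in U_x\setminus W_x$ by \eqref{eq:sym}. Thus $P_\fp u=u+W_x$, and the subgroup $H=P_\fp\cap G_u$ has index $Q$ in $P_\fp$.

Let $y\in U_u\setminus U_x$. Since $P_\fp y=y+U_x$, we get $|Hy|\geq|U|/Q$. On the other hand $H$ preserves $U_u$, so
\[
Hy\subseteq(y+U_x)\cap U_u=y+(U_u\cap U_x).
\]
The last set has at most $|U|/Q$ elements, so equality holds. Thus every member of $\cS_u$ is an $\F_Q$-hyperplane of $U_u$, and each of its nontrivial cosets in $U_u$ lies in one $G_u$-orbit.

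Finally, $x\notin U_y$ by \eqref{eq:sym}. So $U_y\neq U_u$, and $U_u\cap U_y$ is a member of $\cS_u$ that does not contain $x$. It therefore differs from $U_u\cap U_x$. Now apply Lemma \ref{lem:sub} to $G_u$ acting on $U_u$, with the set $\cS_u$. By Lemma \ref{lem:crit} the pencil is obstructed, a contradiction.
\end{proof}

\section{Exceptional L-\texorpdfstring{$q^t$}{qt}-partially scattered polynomials}\label{sec:L}

Throughout this section $t$ divides $n$. For an $\ell$-normalized $q$-polynomial $f\in F[x]$ of $q$-degree $k$, we keep the notation $d=\max\{k,\ell\}$.

\begin{lemma}\label{lem:count}
Let $f$ be $\ell$-normalized, $t<n$ and $n\geq4d$. If $\langle f,x^{q^\ell}\rangle_F$ is obstructed, then $f$ is not L-$q^t$-partially scattered of index $\ell$ over $F$.
\end{lemma}

\begin{proof}
Put $\alpha=q^\ell-1$, $\beta=q^d-q^\ell$ and $D=\alpha+\beta=q^d-1$. The function $h=f/x^{q^\ell}$ is a Laurent polynomial with exponents in $[-\alpha,\beta]$. So the Newton polygon of $h(X)-h(Y)$ lies in the convex hull of $(-\alpha,0)$, $(\beta,0)$, $(0,-\alpha)$ and $(0,\beta)$, which has area $D^2/2$.

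Let $F(y,z)$ be the function field of a component that makes the pencil obstructed. The Newton polygon of this component is a Minkowski summand of that of $h(X)-h(Y)$. By Theorem \ref{th:baker} and Pick's formula, its genus is at most $D^2/2$. Since $q^{n/2}\geq(D+1)^2$, the Hasse--Weil bound shows that $F(y,z)$ has at least
\[
q^n+1-D^2q^{n/2}\ \geq\ (2D+1)q^{n/2}+1
\]
rational places.

The functions $y$ and $z$ have degree at most $D$, and $y/z$ is nonconstant of degree at most $2D$. So the number of rational places at which $y$ or $z$ has a zero or a pole, or at which $y/z$ takes a value in $\F_{q^t}^*$, is at most
\[
4D+2D(q^t-1)\ \leq\ 2Dq^{n/2}+2D\ <\ (2D+1)q^{n/2}+1.
\]
Here we used $t\leq n/2$. At any remaining rational place, the values of $y$ and $z$ violate \eqref{eq:L}.
\end{proof}

\begin{theorem}\label{th:L}
Let $f$ be $\ell$-normalized, $t<n$ and $n\geq4d$. Then $f$ is L-$q^t$-partially scattered of index $\ell$ over $F$ if and only if one of the following holds:
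\begin{itemize}
\item[(a)] $\{f(x),x^{q^\ell}\}=\{x,x^{q^d}\}$ and $\gcd(d,n)\mid t$;
\item[(b)] $\ell\geq1$ and $f(x)=x^{q^{2\ell}}+\delta x$ with $\delta\in F^*$, where $w=\gcd(\ell,n)$ divides $t$ and $\N_{q^n/q^w}(\delta)\neq1$.
\end{itemize}
\end{theorem}

\begin{proof}
Sufficiency is Proposition \ref{prop:ex}. Conversely, suppose that \eqref{eq:L} holds. By Lemma \ref{lem:count} and Theorem \ref{th:pencil}, the pencil $\langle f,x^{q^\ell}\rangle_F$ is unobstructed and equals $\cG_{2,Q}$ or $\cH_{2,Q}(\delta)$. The only monic monomials in $\cG_{2,Q}$ are $x$ and $x^Q$, and the only one in $\cH_{2,Q}(\delta)$ is $x^Q$. Since $f$ is normalized, it has the shape in (a) or (b). The arithmetic conditions follow from Proposition \ref{prop:ex}.
\end{proof}

\begin{corollary}\label{cor:excL}
Let $n$ be arbitrary and let $t$ be any divisor of $n$. An $\ell$-normalized $q$-polynomial $f\in F[x]$ is exceptional L-$q^t$-partially scattered of index $\ell$ if and only if (a) or (b) of Theorem \ref{th:L} holds.
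\end{corollary}

\begin{proof}
If $f$ is exceptional, Theorem \ref{th:L} gives (a) or (b) over some $F_m$ with $m\geq4d$. The divisibility conditions for $nm$ imply those for $n$. The norm condition says that $\delta$ is not a $(q^\ell-1)$-th power, so it also descends to $F$.

Conversely, (a) and (b) persist over $F_m$ whenever $m$ is coprime to $d(q^n-1)$. Indeed, the greatest common divisors are unchanged, and the norm of $\delta$ is raised to the $m$-th power. Proposition \ref{prop:ex} then applies over $F_m$.
\end{proof}

The case $t=1$ is the classification of exceptional scattered polynomials.

\begin{corollary}\label{cor:scatt}
An $\ell$-normalized $q$-polynomial $f\in F[x]$ is exceptional scattered of index $\ell$ if and only if one of the following holds:
\begin{itemize}
\item $\{f(x),x^{q^\ell}\}=\{x,x^{q^d}\}$ and $\gcd(d,n)=1$;
\item $\ell\geq1$ and $f(x)=x^{q^{2\ell}}+\delta x$, with $\gcd(\ell,n)=1$, $\delta\in F^*$ and $\N_{q^n/q}(\delta)\neq1$.
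\end{itemize}
Every other $\ell$-normalized polynomial fails to be scattered over $F_m$ whenever $nm\geq4d$.
\end{corollary}

\begin{proof}
The first claim is Corollary \ref{cor:excL} with $t=1$. For the second, apply Theorem \ref{th:L} over $F_m$ and descend to $F$ as above.
\end{proof}

The second open problem in \cite[Section 9]{BZZ} asks for non-monomial exceptional L-$q^t$-partially scattered polynomials that are not exceptional scattered. By the two corollaries, the normalized ones are exactly the binomials in (b) with $w>1$.

On the R-side, exceptionality imposes no further condition. The following observation extends the last assertion of \cite[Corollary 5.2]{BZZ} from binomials to all polynomials.

\begin{proposition}\label{prop:R}
A $q$-polynomial $f\in F[x]$ is exceptional R-$q^t$-partially scattered of index $\ell$ if and only if it is R-$q^t$-partially scattered of index $\ell$ over $F$.
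\end{proposition}

\begin{proof}
The property holds over $F_m$ exactly when none of the polynomials $f(\rho x)-\rho^{q^\ell}f(x)$, with $\rho\in\F_{q^t}\setminus\fq$, has a root in $F_m^*$. So it descends from $F_m$ to $F$. If it holds over $F$, these polynomials are nonzero, and all their roots lie in some $F_{m_0}$. For $m$ coprime to $m_0$ we have $F_m\cap F_{m_0}=F$, so it holds over $F_m$.
\end{proof}

\section{Exceptional MRD codes}\label{sec:MRD}

Let $\cC$ be an $r$-dimensional $F$-space of $q$-polynomials over $F$. For large $m$, the space $\cC\otimes_FF_m$ is an $r$-dimensional rank-metric code of $\fq$-linear maps of $F_m$. It is MRD exactly when each of its nonzero elements has at most $q^{r-1}$ roots in $F_m$. As in \cite{BZZ2}, we call $\cC$ an \emph{exceptional MRD code} if this holds for infinitely many $m$.

\begin{theorem}\label{th:MRD}
Let $r\geq2$. Then $\cC$ is an exceptional MRD code if and only if
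\[
\cC=\cG_{r,q^b}\circ\pi\qquad\text{or}\qquad\cC=\cH_{r,q^b}(\delta)\circ\pi,
\]
where $\pi\in F[x]$ is a $q$-polynomial permuting $F$, $b\geq1$ is coprime to $n$, and $\delta\in F^*$ satisfies $\N_{q^n/q}(\delta)\neq(-1)^{nr}$.
\end{theorem}

\begin{proof}
Sufficiency comes from the constructions in \cite{KG,Sheekey,LTZ}, and we recall the argument. Let $Q=q^b$, let $F_{m_0}$ contain the roots of $\pi$, and let $m$ be coprime to $b(q-1)m_0$. Then $\pi$ permutes $F_m$, and $\fq$-independent elements of $F_m$ are $\F_Q$-independent. So no nonzero element of $\cG_{r,Q}\otimes F_m$ has $r$ independent roots in $F_m$. If an element of $\cH_{r,Q}(\delta)\otimes F_m$ had, then $(-1)^r\delta$ would be a $(Q-1)$-th power in $F_m$ by \eqref{eq:moore}. This is impossible, because its norm over $\fq$ is $\N_{q^n/q}((-1)^r\delta)^m\neq1$.

Conversely, let $\cC$ be exceptional with basis $f_1,\ldots,f_r$, and write $\mathbf f=(f_1,\ldots,f_r)$. If $m$ is large and $\cC\otimes F_m$ is MRD, then
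\begin{equation}\label{eq:indep}
\text{$\mathbf f(y)$ and $\mathbf f(z)$ are linearly independent whenever $y,z\in F_m$ are $\fq$-independent.}
\end{equation}
Indeed, otherwise extend $y,z$ to $\fq$-independent elements $y_1,\ldots,y_r$ of $F_m$. The matrix $(f_i(y_j))$ is singular, so a nonzero codeword vanishes at all the $y_j$.

Write $\cC=\cC_0\circ\pi$ with $\cC_0$ reduced. By \eqref{eq:indep}, $\pi$ permutes these fields $F_m$, and hence permutes $F$. So $\cC_0$ is exceptional, and we may assume that $\cC$ is reduced. Choose the basis so that $f_i$ vanishes at $0$ to order $q^{v_i}$, with $0=v_1<v_2<\cdots<v_r$.

\smallskip
\emph{Step 1: the field generated by the ratios.} Let $u$ be transcendental over $F$, and let $R$ be generated over $F$ by the ratios $f_i(u)/f_1(u)$. The extension $F(u)/R$ is separable, since $f_2/f_1$ vanishes at $0$ to an order prime to $p$. The elements $y\in\overline{F(u)}$ for which $\mathbf f(y)$ is a multiple of $\mathbf f(u)$ form an $\fq$-space $E$. As $\cC$ is reduced, $\mathbf f(y)\neq0$ for $y\neq0$, and so $E^*$ is the set of conjugates of $u$ over $R$. By Lemma \ref{lem:luroth}, $R=F(h_0(u))$ for the function $h_0$ of a pencil.

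The map $(f_1:\cdots:f_r)$ from $\mathbb P^1$ to $\mathbb P^{r-1}$ factors through $h_0$. So $\mathbf f(y)$ and $\mathbf f(z)$ are proportional whenever $y,z\in K^*$ and $h_0(y)=h_0(z)$. If the pencil of $h_0$ were obstructed, the Hasse--Weil bound would give such $y,z\in F_m^*$ with $y/z\notin\fq$ for every large $m$, contrary to \eqref{eq:indep}.

By Theorem \ref{th:pencil}, the pencil of $h_0$ is $\cG_{2,Q}$ or $\cH_{2,Q}(\delta)$, with $Q=q^b$. In both cases $h_0(\lambda x)=h_0(x)$ for $\lambda\in\F_Q^*$, so \eqref{eq:indep} gives $\gcd(b,n)=1$. If $r=2$, then $\cC$ is this pencil, and the norm condition follows from Proposition \ref{prop:ex}. Assume from now on that $r\geq3$.

Suppose that the pencil is $\cH_{2,Q}(\delta)$, so that we may take $h_0=x^Q/(x^{Q^2}+\delta x)$. This function vanishes to order $Q-1$ at $0$ and to order $Q(Q-1)$ at $\infty$. Hence $\mathrm{ord}_\infty\phi=Q\,\mathrm{ord}_0\phi$ for every $\phi\in R^*$. For $\phi=f_i/f_1$ with $i\geq2$, this reads
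\[
\deg f_1-\deg f_i=Q(q^{v_i}-1).
\]
Comparing $p$-parts gives $\deg f_i=Q$, and then $\deg f_1=Qq^{v_i}$. So $v_2=v_3$, a contradiction. Therefore $R=F(u^{Q-1})$.

\smallskip
\emph{Step 2: double transitivity.} Let $L,V,G,A$ be as in Section \ref{sec:prel}. Since all the ratios $f_i/f_1$ lie in $F(x^{Q-1})$, the space $V$ is an $\F_Q$-space, of dimension $e$ say. So $\cC\subseteq\langle x,x^Q,\ldots,x^{Q^e}\rangle_F$. The group $G$ acts $\F_Q$-linearly and $A$ acts semilinearly.

Let $y,z\in V$ be $\F_Q$-independent. Then $y^{Q-1}\neq z^{Q-1}$, so $\mathbf f(y)$ and $\mathbf f(z)$ are not proportional by Step 1. The equations $L(y)=L(z)=0$ thus place $(1:s_2:\cdots:s_r)$ in a projective subspace of dimension $r-3$ defined over $K(y,z)$. Since $K(\mathbf s,y,z)$ has transcendence degree $r-1$ over $K$, the elements $y$ and $z$ are algebraically independent.

In particular $f_2(y)f_3(z)\neq f_3(y)f_2(z)$. By Cramer's rule, $s_2$ and $s_3$ are rational functions of $y,z,s_4,\ldots,s_r$, given by formulas that do not depend on the pair $(y,z)$. These $r-1$ elements generate $K(\mathbf s,y,z)$, so they are algebraically independent. For any other independent pair $(y',z')$ we therefore get a $K(\mathbf s)$-isomorphism $K(\mathbf s,y,z)\to K(\mathbf s,y',z')$ taking $(y,z)$ to $(y',z')$. Hence $G$ is transitive on $\F_Q$-independent pairs.

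\smallskip
\emph{Step 3: conclusion.} We have $e\geq r-1$, and if $e=r-1$ then $\cC=\cG_{r,Q}$. So assume that $e\geq r\geq3$. By Lemma \ref{lem:orbit},
\begin{equation}\label{eq:noorbit}
\text{no $G$-orbit of $\F_Q$-independent $r$-tuples in $V$ is $A$-invariant.}
\end{equation}
We apply Theorem \ref{th:CK} to $G$. The group $\mathrm{Alt}(7)$ is its own normalizer in $\GL(4,2)\cong\mathrm{Alt}(8)$. So in that case $A$ and $G$ have the same orbits, contrary to \eqref{eq:noorbit}. Hence $G\geq\SL(e,Q)$. By \eqref{eq:noorbit}, $G$ is not transitive on independent $r$-tuples, so $e=r$ and $G\neq\GL(r,Q)$.

Write $L=\sum_{i=0}^r\lambda_ix^{Q^i}$, where the $\lambda_i\in F[\mathbf s]$ have degree at most $1$ and $\lambda_0\lambda_r\neq0$. Let $\Delta$ be the Moore determinant of a basis of $V$, so that $\sigma\Delta=\det(\sigma)\Delta$ for $\sigma\in G$. If $\lambda_0/\lambda_r$ were nonconstant, it would have a simple zero or pole along a hyperplane. By \eqref{eq:moore}, $\Delta$ would then have degree $Q-1$ over $K(\mathbf s)$. This would give $\det G=\F_Q^*$ and $G=\GL(r,Q)$, which is false. So $\lambda_0=\delta\lambda_r$ with $\delta\in F^*$, and $\cC=\cH_{r,Q}(\delta)$ by comparing dimensions.

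Finally, suppose that $(-1)^r\delta=\gamma^{Q-1}$ with $\gamma\in F^*$. By \eqref{eq:moore}, the ordered bases of $V$ with Moore determinant $\gamma$ form one orbit of $\SL(r,Q)$. This set is $A$-invariant, contrary to \eqref{eq:noorbit}. Since $\gcd(b,n)=1$, we conclude that $\N_{q^n/q}((-1)^r\delta)\neq1$.
\end{proof}

\section{Open problems}

\begin{itemize}
\item The threshold $n\geq4d$ in Theorem \ref{th:L} comes from the Hasse--Weil bound, and we do not claim that it is optimal. What is the largest $n$, in terms of $d$, for which a polynomial outside the list can be scattered?
\item Theorem \ref{th:MRD} concerns polynomials in one variable. Can inertia groups be used in a similar way for the exceptional scattered sequences of \cite{BMNV}, which involve several variables?
\end{itemize}

\end{document}
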